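# A short proof of Neishtadt's averaging theorem for separatrix crossing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary proof of Neishtadt's averaging theorem for one-frequency systems that cross a separatrix, with the original hypotheses and all the original estimates. We replace the angle variable by a phase that is smooth across the separatrix, and we compare the true and averaged solutions at equal energy. One Gronwall argument then covers approach, crossing and departure.

## 1. Introduction

### 1.1. The theorem

Let $x=(q,p)\in\mathbb R^2$ and $z\in\mathbb R^k$. In a bounded domain $D$ made of whole unperturbed trajectories, consider

$$\dot x=X(x,z)+\varepsilon f(x,z,\varepsilon),\qquad \dot z=\varepsilon g(x,z,\varepsilon),\qquad X=(E_p,-E_q).\tag{1}$$

Put $F=(f,g)$, let a superscript $0$ denote the value at $\varepsilon=0$, and put $\chi=\nabla_{x,z}E\cdot F^0$. The hypotheses are those of [N17].

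**(A)** $E$ is $C^3$. The map $F$ has two continuous derivatives in $(x,z)$ and one in $\varepsilon$.

**(B)** For each $z$, the field $X$ has a nondegenerate saddle $C(z)$ with two separatrix loops $\gamma_1,\gamma_2$ forming a figure eight. We have $E=0$ on the loops, $E<0$ in the regions $G_1,G_2$ inside them, and $E>0$ in the outer region $G_3$. In each region the closed orbits are labelled by their energy $h$.

**(C)** The functions $\Theta_i(z)=-\int_{\gamma_i}\chi\,dt$, $i=1,2$, are positive.

Put $\Theta_3=\Theta_1+\Theta_2$ and $P_\nu=\Theta_\nu/\Theta_3$. In each region write

$$[\psi](h,z)=\oint_{E=h}\psi\,dt,\qquad T=[1],\qquad A=[\chi].$$

In the slow time $\tau=\varepsilon t$, the *averaged system* is

$$dh/d\tau=A/T,\qquad dz/d\tau=[g^0]/T.$$

Suppose that a solution in $G_3$ reaches $h=0$ at $\tau=\tau_*$, $z=z_*$. It is then continued into $G_\nu$, where $\nu=1$ or $2$, and the glued solution is denoted by $(H_\nu,Z_\nu)$. Existence and uniqueness of this continuation are proved in §2.4.

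Fix a point of $G_3$ with action, angle and parameter $(\hat I,\hat\varphi,\hat z)$. Assume that its two glued solutions are defined on $[0,K]$. They cross the separatrix at $\hat\tau_*\in(0,K)$, $z=\hat z_*$, and at other times they run through closed orbits in $D$. Put

$$W^\delta=\{|I-\hat I|<\delta,\ |z-\hat z|<\delta\},\qquad U^\delta=W^\delta\cap\{|\varphi-\hat\varphi|<\delta\}.$$

For a solution of (1), let $h(t)=E(x(t),z(t))$. The symbols $H_\nu,Z_\nu,\tau_*,z_*$ refer to the averaged solutions with initial value $(h(0),z(0))$. Phase volume is denoted by $\operatorname{mes}$.

**Theorem** (Neishtadt [N17, Theorem 1]). *Fix an integer $r\ge2$. There is a constant $K_0$ such that, for all small $\delta$ and all $0<\varepsilon<\delta^2$, there is a partition $U^\delta=U_1^\delta\cup U_2^\delta\cup v$ with the following properties.*

**I.** *A solution starting in $U^\delta_\nu$ satisfies*

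$$|h(t)-H_\nu(\varepsilon t)|+|z(t)-Z_\nu(\varepsilon t)|<
\begin{cases}K_0\varepsilon,&0\le\varepsilon t\le\tau_*,\\[1mm]
K_0\varepsilon+\dfrac{K_0\varepsilon|\ln\varepsilon|}{1+|\ln|H_\nu(\varepsilon t)||},&\tau_*\le\varepsilon t\le K.\end{cases}$$

*It lies in $G_3$ for $0\le\varepsilon t\le\tau_*-K_0\varepsilon|\ln\varepsilon|$, and in $G_\nu$ for $\tau_*+K_0\varepsilon|\ln\varepsilon|\le\varepsilon t\le K$.*

**II.** $\displaystyle\left|\frac{\operatorname{mes}U_\nu^\delta}{\operatorname{mes}U^\delta}-P_\nu(\hat z_*)\right|<K_0\left(\delta+\frac{\varepsilon|\ln\varepsilon|}{\delta}\right)$.

**III.** $\operatorname{mes}v<K_0\,\varepsilon^r\delta^{-1}\operatorname{mes}U^\delta$.

### 1.2. Previous work

The probabilistic description of separatrix crossing goes back to Lifshitz, Slutskin and Nabutovskii [LSN], Arnold [A], and Goldreich and Peale [GP]. Brin and Freidlin [BF] proved the probability formula for planar systems with dissipation. To my knowledge, the 47-page paper [N17] contains the only previous proof of the full theorem.

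Later work addresses different statements:

- For analytic Hamiltonians, Neishtadt and Okunev [NO22] prove second-order estimates up to energies of order $\varepsilon$ and rederive the probability formula.
- In [NO21] they treat time-periodic perturbations, with accuracy $O(\sqrt\varepsilon|\ln\varepsilon|)$.
- Neishtadt [N23] gives an asymptotic formula for the jump of the slow variables, without error bounds.

### 1.3. What is new

The contribution of this paper is the proof. It simplifies that of [N17] in four ways.

1. **One chart along each loop.** A phase that is smooth across the separatrix reduces all singular estimates to integrals of powers of $|\theta|+|h|$. This replaces Lemmas 3.1–3.7 and 4.2–4.4 of [N17]. No asymptotic expansions or cancellations are needed.
2. **One comparison.** With energy as the independent variable, the glued averaged system falls under the ordinary existence and uniqueness theorem. One Gronwall argument replaces the three regimes of [N17, Propositions 2.1–2.3] and the stability lemma that joins them.
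3. **No normal form.** A quadratic differential inequality bounds the exceptional set, so Fenichel's theorem is not needed.
4. **No second averaging argument.** The logarithm of the Jacobian is carried as one more slow variable. Part II then follows from an upper bound that uses only the forward flow.

I take several ideas from [N17]: following the motion turn by turn, subtracting the drift at the saddle, comparing true and averaged volumes, using $P_1+P_2=1$, and transporting sets around the annulus $W^\delta$. Comparison at equal energy appears in the formal calculation of [N23]. The view of the crossing error as a time shift appears in Bourland and Haberman [BH]. The inequality in §3 is the standard cone argument of hyperbolic dynamics.

No result of these papers is used. Besides basic ODE theory, we need only classical averaging away from separatrices, whose proof is recalled below.

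## 2. Preparations

We write $u\lesssim w$ or $u=O(w)$ when $|u|\le Cw$ with $C$ independent of $\varepsilon$, $\delta$, the time and the initial point. The notation $u\asymp w$ means $u\lesssim w\lesssim u$. Throughout, $\varepsilon$ is small, and

$$L=|\ln\varepsilon|,\qquad \ell(h)=|\ln|h||,\qquad 1/\ell(0)=0.$$

### 2.1. Two more slow variables

Put $\mu=\operatorname{div}_{x,z}F^0$ and $j(t)=\varepsilon\int_0^t\mu\,dt$. Set

$$y=(\tau,z,j),\qquad b=(1,g^0,\mu)\in C^1.$$

Then $\dot h=\varepsilon\chi+O(\varepsilon^2)$ and $\dot y=\varepsilon b+O(\varepsilon^2)$. We extend the averaged system by $dy/d\tau=[b]/T$.

**Classical averaging** [BM]. *Suppose that an averaged solution stays in a compact set of closed orbits during a bounded interval of slow time. If a true solution starts in the same region, with $(h,y)$ within a small distance $\beta$ of it, then $(h,y)$ stays within $O(\beta+\varepsilon)$ of it.*

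Indeed, put $u=(h,y)$ and $V=(\chi,b)$. With $\phi^t$ the flow of $X$, the $C^1$ function

$$w=\frac1T\int_0^Tt\,\bigl(V-[V]/T\bigr)\circ\phi^t\,dt$$

has derivative $V-[V]/T$ along $X$. So $\frac d{dt}(u-\varepsilon w)=\varepsilon[V]/T+O(\varepsilon^2)$, and Gronwall's inequality applies.

### 2.2. Coordinates at the saddle

Replace $x$ by $x-C(z)$. This $C^2$ change preserves volume and the form of (1). In the new coordinates $X,E,\chi$ are $C^2$, and $F,b$ are $C^1$. Both $X$ and $E$ vanish on $\{x=0\}$, hence so do $\nabla_{x,z}E$ and $\chi$. Therefore

$$|X|+|X_z|+|\chi|+|\chi_z|\lesssim|x|,\qquad |E_z|\lesssim|x|^2,\qquad \dot h=\varepsilon\chi+O(\varepsilon^2|x|).\tag{2}$$

After a constant area-preserving linear change, $x=(\xi,\eta)$ and, as $(x,z)\to(0,\hat z_*)$,

$$X=\lambda(\xi,-\eta)+o(|x|),\qquad E=\lambda\xi\eta+o(|x|^2),\qquad\lambda>0.$$

For a small constant $a\in(0,1/10)$ put

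$$B=\{|x|\le a,\ |z-\hat z_*|\le a\},\qquad N=\{|E|\le a,\ |z-\hat z_*|\le a\}.$$

Thus $N$ is a thin neighbourhood of the figure eight. We take $a$ so small that, on $B$, the right side of (1) differs from $(\lambda\xi,-\lambda\eta,0)$ by a map with Lipschitz constant at most $\lambda/4$.

### 2.3. A smooth phase

For $\theta\in\mathbb R/\mathbb Z$, let $\|\theta\|$ be its distance to $0$.

**Lemma 1.** *For small $a$ there is a $C^2$ function $\theta(x)\in\mathbb R/\mathbb Z$ such that, on $N$,*

$$\omega:=X\cdot\nabla\theta\ \asymp\ |x|^2\ \asymp\ \rho:=\|\theta\|+|E|,\qquad|\nabla\theta|\lesssim|x|.\tag{3}$$

*The set $N\cap\{\theta\ne0\}$ consists of two strips $S_1,S_2$. On each of them,*

$$(\theta,h,z)\in(0,1)\times[-a,a]\times\{|z-\hat z_*|\le a\}$$

*are coordinates. For $i=1,2$, the loop $\gamma_i$ and the closed orbits in $G_i\cap N$ run once through $S_i$. The closed orbits in $G_3\cap N$ run once through each strip.*

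*Proof.* Near $(0,\hat z_*)$, the function $Q=\xi^2-\eta^2$ satisfies

$$X\cdot\nabla Q=(2\lambda+o(1))|x|^2,\qquad |Q|+|E|\asymp|x|^2.$$

On each loop $\gamma_i(\hat z_*)$ choose a $C^2$ function that increases from $0$ to $1$ with positive derivative along $X$, equals $Q$ near the beginning, and equals $1+Q$ near the end. Extend these functions, modulo $1$, to a neighbourhood of the figure eight, keeping $\theta=Q$ near the saddle.

Then (3) holds near the saddle. On the rest of the loops, $\omega$ and $\|\theta\|$ are bounded below. So (3) holds on $N$ for small $a$.

The phase increases along every nonconstant orbit in $N$. By homotopy, its total increase is $1$ along a loop or an inner closed orbit, and $2$ along an outer one. The Jacobian of $(\theta,E)$ in $x$ is $\pm\omega\neq0$. Hence $(\theta,E,z)$ is a two-sheeted covering of the displayed box. The box is simply connected, so the covering splits into two strips. ∎

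For $\psi\in C^1$, regard $\tilde\psi=\psi/\omega$ as a function of $(\theta,h,z)$ on each strip. Then $[\psi]$ is the integral $\int_0^1\tilde\psi\,d\theta$, summed over the one or two strips involved.

In these coordinates, (2) and (3) give

$$|\partial_hx|=|\nabla\theta|/\omega\lesssim\rho^{-1/2},\qquad|\partial_zx|=|E_z|\,|\partial_hx|\lesssim\rho^{1/2}.$$

As a function of $(x,z)$, $\omega$ has derivatives $\nabla_x\omega=O(|x|)$ and $\omega_z=O(|x|^2)$. So in the strip coordinates $\partial_h\omega=O(1)$ and $\partial_z\omega=O(\rho)$. Put $\psi_0=|\psi(0,z)|$, so that $|\psi|\lesssim\psi_0+\rho^{1/2}$. The quotient rule gives

$$\begin{aligned}|\tilde\psi|&\lesssim\psi_0\rho^{-1}+\rho^{-1/2},&\qquad|\partial_h\tilde\psi|&\lesssim\psi_0\rho^{-2}+\rho^{-3/2},\\ |\partial_z\tilde\psi|&\lesssim\rho^{-1},&|\partial_z\tilde\chi|&\lesssim\rho^{-1/2}.\end{aligned}\tag{4}$$

The constants depend on $\psi$ only through its $C^1$ norm. The only singular integrals we need are

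$$\int_0^1\rho^{-\alpha}d\theta\ \asymp\ 1,\quad\ell(h),\quad|h|^{-1/2},\quad|h|^{-1}\qquad\text{for }\alpha=\tfrac12,\ 1,\ \tfrac32,\ 2\text{ respectively}.\tag{5}$$

In particular,

$$T\asymp\ell(h),\qquad|[\psi]|\lesssim1+\psi_0\ell(h),\qquad|\partial_z[\psi]|\lesssim\ell(h),\qquad|\partial_zA|\lesssim1.\tag{6}$$

Since $|\tilde\chi|\lesssim\|\theta\|^{-1/2}$, dominated convergence shows that $A$ extends continuously from $G_\nu$ to $h=0$, with value $-\Theta_\nu(z)$. By (6), $\Theta_\nu$ is Lipschitz.

Dominated convergence and (C) also let us decrease $a$ so that, on each strip,

$$\int_0^1\max_{h,z}\tilde\chi(\theta,h,z)\,d\theta\le-2c\tag{7}$$

for some constant $c>0$. Thus $-A\asymp1$ on $N$. From now on $a$ is fixed.

### 2.4. Energy as the independent variable

On $N$ the averaged system can be written as

$$\frac{dY}{dh}=\frac{[b]}{A},\tag{8}$$

with brackets taken in $G_3$ for $h>0$ and in $G_\nu$ for $h<0$.

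By (6), the right side and its derivative in $Y$ are $O(\ell(h))$. After the substitution $h=u^3$, both are continuous across $u=0$. The usual theorem therefore gives existence, uniqueness and $C^1$ dependence on initial data, through $h=0$.

The $\tau$-component of $Y$ satisfies

$$-\,dY^\tau/dh\asymp\ell(h).\tag{9}$$

Its inverse function is $H_\nu$, and $Y(H_\nu(\tau))$ is the $y$-part of the glued solution. In particular, $\tau_*$ and $z_*$ are $C^1$ functions of the initial data.

Choose a small $\sigma>0$ and put $\tau_\pm=\hat\tau_*\pm\sigma$. Then choose a small $\delta_0$ such that $|\tau_*-\hat\tau_*|<\sigma/2$ on $W:=W^{\delta_0}$. Call the interval $\tau_-\le\varepsilon t\le\tau_++\sigma$ the *window*.

Classical averaging applies up to slow time $\tau_-$, and $\dot h,\dot z=O(\varepsilon)$. So, for small $\sigma$ and $\delta_0$, every solution starting in $W$ stays in $N$ throughout the window, with $h(t)$ in the domain of its solution $Y$ of (8).

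## 3. The exceptional set: proof of III

Put $\kappa=2(r+k+3)/\lambda$. Let $\mathcal E\subset W$ be the set of points whose solution stays in $B$ throughout some time interval of length $\kappa L+1$ within the window.

**Lemma 2.** $\operatorname{mes}\mathcal E\lesssim\varepsilon^{r+k+2}$.

*Proof.* Let $\Delta=(\Delta\xi,\Delta\eta,\Delta z)$ be the difference of two solutions in $B$, and put $u=(\Delta\xi)^2-(\Delta\eta)^2-|\Delta z|^2$. By the choice of $B$,

$$\dot u\ge2\lambda(\Delta\xi)^2-\tfrac\lambda2|\Delta|^2=\lambda(\Delta\xi)^2+\tfrac\lambda2u\ge\lambda u.$$

If both solutions start with the same $(\eta,z)$ and stay in $B$ for time $\kappa L$, it follows that $|\Delta\xi(0)|\lesssim e^{-\lambda\kappa L/2}=\varepsilon^{r+k+3}$. By Fubini's theorem, the set of points that stay in $B$ for time $\kappa L$ has volume $O(\varepsilon^{r+k+3})$.

Every solution from $\mathcal E$ visits that set at one of $O(1/\varepsilon)$ integer times. Up to those times the flow distorts volume by a bounded factor, because its divergence is $O(\varepsilon)$. ∎

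Put $v=U^\delta\cap\mathcal E$. Since $\operatorname{mes}U^\delta\asymp\delta^{k+2}\ge\varepsilon^{k+2}$, part III follows.

## 4. Accuracy: proof of I

Fix a solution starting in $W\setminus\mathcal E$.

### 4.1. Cutting the motion into steps

Let $t_1=\tau_-/\varepsilon$, and write $h_n=h(t_n)$ and $\ell_n=\ell(h_n)$. Note that $h_1\asymp1$. While $\varepsilon t_n\le\tau_+$, define the next *step* $[t_n,t_{n+1}]$ as follows, with a constant $M$ chosen below.

- If $|h_n|\ge M\varepsilon$, the step is a *turn*. It ends when $\theta$ has increased by $2$ in $G_3$, or by $1$ in $G_1$ or $G_2$.
- If $0<h_n<M\varepsilon$, the step is the *crossing*. It ends when $h$ first equals $-M\varepsilon$.

**Lemma 3.** *For a suitable $M$, the steps are well defined, at most one is a crossing, and $|h_n|\ge\varepsilon$. In every step,*

$$t_{n+1}-t_n\lesssim\ell_n,\qquad\int_{t_n}^{t_{n+1}}|x|\,dt\lesssim1,\qquad|h(t)-h_n|\lesssim\varepsilon,\qquad h_n-h_{n+1}\asymp\varepsilon.$$

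*In a turn we also have $|h(t)-h_n|\le|h_n|/2$.*

*Proof.* Wherever $\rho\ge\varepsilon$, (2) and (3) give

$$\dot\theta=\omega\bigl(1+O(\varepsilon\rho^{-1/2})\bigr)\asymp\rho,\qquad|x|\,dt\lesssim\|\theta\|^{-1/2}d\theta,\qquad\frac{dh}{d\theta}=\varepsilon\tilde\chi+O(\varepsilon^{3/2}\|\theta\|^{-1/2}).\tag{10}$$

So, as long as $\rho\ge\varepsilon$ and $\theta$ has increased by at most $2$, we have $\int|x|\,dt\lesssim1$, and $h$ varies by at most $C_0\varepsilon$. Here $C_0>1$ is a constant. Take $M=2C_0$.

*Turns.* By continuity, $|h|\ge|h_n|/2>\varepsilon$ throughout a turn. By (10) and (5), the turn is completed in time $O(\ell_n)$. It covers each relevant strip once, so by (7) it lowers $h$ by at least $c\varepsilon$.

*The crossing.* Consider the interval $[t_n,t_n+L^2]$, on which $|h|\lesssim\varepsilon L^2$. The phase increases whenever $\|\theta\|\ge\varepsilon$. So the motion alternates between *passes*, in which $\theta$ runs from $\varepsilon$ to $1-\varepsilon$ in one strip, and *pauses*, in which $\|\theta\|\le\varepsilon$.

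By (10), a pass takes time $O(L)$ and has $\int|x|\,dt\lesssim1$. It lowers $h$ by at least $c\varepsilon$, since the omitted ends contribute only $O(\sqrt\varepsilon)$ to (7). An initial incomplete pass changes $h$ by $O(\varepsilon)$.

In a pause $|x|\lesssim\sqrt\varepsilon L$, so the solution is in $B$. As the initial point is not in $\mathcal E$, the pause takes time $O(L)$. It therefore has $\int|x|\,dt=o(1)$ and changes $h$ by $o(\varepsilon)$.

Hence $h$ reaches $-M\varepsilon$ after a bounded number of passes and pauses. Their total duration is $O(L)$, which is less than $L^2$, and $L\asymp\ell_n$. All later steps are turns. ∎

Let $G_\nu$ be the region in which the crossing ends, and let $Y$ be the corresponding solution of (8). If no crossing begins by slow time $\tau_+$, take $\nu=1$. This case will be excluded in §4.3.

### 4.2. Comparison at equal energy

Put

$$e(t)=y(t)-Y(h(t)),\qquad\Lambda(h)=\ell(\max(h,\varepsilon))\le L.$$

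The main part of $e$ is a shift along the drift at the saddle, $b_*=b(0,z_*)$. The linear map

$$\Pi y=y-\tau b_*,\qquad y=(\tau,z,j),$$

removes this shift. Note that $\Pi b=b-b_*=O(|x|+|z-z_*|)$.

**Lemma 4.** *For $\tau_-\le\varepsilon t\le\tau_+$ and $h=h(t)$,*

$$|e(t)|\lesssim\varepsilon\Lambda(h),\qquad|\Pi e(t)|\lesssim\varepsilon+\varepsilon\Lambda(h)/\ell(h).$$

*Proof.* Let $\zeta(s)$ be the $z$-component of $Y(s)$. From (6) and (8) we get, in this order,

$$|Y'(s)|\lesssim\ell(s),\qquad|\zeta(s)-z_*|\lesssim|s|\ell(s),\qquad|\Pi Y'(s)|\lesssim1+|s|\ell(s)^2\lesssim1.\tag{11}$$

Put $e_n=e(t_n)$. Classical averaging gives $|e_1|\lesssim\varepsilon$.

*A rough bound in any step.* By Lemma 3 and (11), both $y(t)$ and $Y(h(t))$ vary by $O(\varepsilon\ell_n)$ in step $n$. Hence $|\Pi b|\lesssim|x|+|e_n|+|h_n|\ell_n$ there. Integrating this, and using (11) for $\Pi Y$, we get

$$|e(t)-e_n|\lesssim\varepsilon\ell_n,\qquad|\Pi(e(t)-e_n)|\lesssim\varepsilon(1+\ell_n|e_n|).\tag{12}$$

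*A better bound over a whole turn.* Fix $s\in[h_{n+1},h_n]$. During the turn,

$$|h(t)-s|\lesssim\varepsilon,\qquad|z(t)-\zeta(s)|\lesssim|e_n|+\varepsilon\ell_n.$$

For $\psi\in C^1$, (10) gives

$$\psi\,dt=\bigl(\tilde\psi(\theta,h(t),z(t))+O(\varepsilon\rho^{-3/2})\bigr)\,d\theta.$$

In $\tilde\psi$ replace first $z(t)$ by $\zeta(s)$, and then $h(t)$ by $s$. All the energies involved have the same sign and are comparable to $h_n$. So (4) and (5) yield

$$\int_{t_n}^{t_{n+1}}\psi\,dt=[\psi]+O\Bigl(R_n+\frac{\varepsilon\psi_0}{|h_n|}\Bigr),\qquad R_n=\ell_n|e_n|+\varepsilon|h_n|^{-1/2},\tag{13}$$

where $[\psi]$ and $\psi_0$ are evaluated at $(s,\zeta(s))$. We used $\varepsilon\ell_n^2\lesssim R_n$.

Apply (13) to $\chi$, $b$ and $\Pi b$. For these functions $\psi_0$ is $0$, $O(1)$ and $O(|h_n|\ell_n)$ respectively. The $O(\varepsilon^2)$ terms in $\dot h$ and $\dot y$ contribute $O(\varepsilon^2\ell_n)=O(\varepsilon R_n)$. With $y_n=y(t_n)$ we obtain

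$$\begin{aligned}h_{n+1}-h_n&=\varepsilon A+O(\varepsilon R_n),\\ y_{n+1}-y_n&=\varepsilon[b]+O(\varepsilon R_n+\varepsilon^2/|h_n|),\\ \Pi(y_{n+1}-y_n)&=\varepsilon\Pi[b]+O(\varepsilon R_n).\end{aligned}$$

Since $[b]=AY'(s)$, the main terms cancel in

$$y_{n+1}-y_n-Y'(s)(h_{n+1}-h_n).$$

The mean of this expression over $s\in[h_{n+1},h_n]$ is exactly $e_{n+1}-e_n$. By (11), therefore,

$$|e_{n+1}-e_n|\lesssim\varepsilon\ell_n^2|e_n|+\frac{\varepsilon^2}{|h_n|},\qquad|\Pi(e_{n+1}-e_n)|\lesssim\varepsilon\ell_n|e_n|+\frac{\varepsilon^2}{|h_n|^{1/2}}.\tag{14}$$

*Summation.* The numbers $h_n$ decrease by amounts $\asymp\varepsilon$ and satisfy $|h_n|\ge\varepsilon$. Comparison with integrals gives

$$\varepsilon\sum_m\bigl(\ell_m^2+|h_m|^{-1/2}\bigr)\lesssim1,\qquad\varepsilon\sum_{m<n}\frac1{|h_m|}\lesssim\Lambda(h_n),\qquad\varepsilon\sum_{m<n,\ h_m<0}\ell_m\lesssim|h_n|\ell_n\lesssim\frac1{\ell_n}.$$

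Use (14) for the turns and (12) for the crossing, and note that $\Lambda(h_n)=L$ after the crossing. The discrete Gronwall inequality gives $|e_n|\lesssim\varepsilon\Lambda(h_n)$. Substituting this into the bounds for $\Pi e$, and summing separately over positive and negative $h_m$, gives

$$|\Pi e_n|\lesssim\varepsilon+\varepsilon^2\sum_{m<n}\ell_m\Lambda(h_m)\lesssim\varepsilon+\varepsilon\Lambda(h_n)/\ell_n.$$

Finally, (12) extends both estimates to the times inside each step. ∎

### 4.3. Comparison at equal time

For $\tau_-\le\varepsilon t\le\tau_+$, write $h=h(t)$, $H=H_\nu(\varepsilon t)$ and $m=\max(|h|,|H|)$.

Both $y(t)$ and $Y(H)$ have $\tau$-component $\varepsilon t$. Thus the $\tau$-component of $e(t)$ is $Y^\tau(H)-Y^\tau(h)$. By (9) and Lemma 4,

$$|h-H|\,\ell(m)\lesssim\varepsilon\Lambda(h).\tag{15}$$

For the same reason $\Pi$ fixes $y(t)-Y(H)$. So (11) gives

$$|y(t)-Y(H)|\le|\Pi e(t)|+|\Pi Y(h)-\Pi Y(H)|\lesssim|\Pi e(t)|+|h-H|.\tag{16}$$

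There are two cases.

- If $|h-H|\ge m/2$, then (15) gives $m\ell(m)\lesssim\varepsilon L$, hence $m\lesssim\varepsilon$. Then $|h-H|$ and $|\Pi e(t)|$ are both $O(\varepsilon)$.
- Otherwise $1/2<h/H<2$. Then $\ell(m)\asymp\ell(h)\asymp\ell(H)$ and $\Lambda(h)\asymp\Lambda(H)$.

In both cases, (15), (16) and Lemma 4 give

$$|h-H|+|y(t)-Y(H)|\lesssim\varepsilon+\varepsilon\Lambda(H)/\ell(H).\tag{17}$$

For $H\ge0$ we have $\Lambda(H)\le\ell(H)$, and for $H<0$ we have $\Lambda(H)=L$. So (17) is the estimate of part I on $[\tau_-,\tau_+]$.

At $\tau_+$ we have $-H\asymp1$. By (17), the crossing has then been completed, and the solution is in $G_\nu$. Classical averaging gives the error $O(\varepsilon)$ on $[0,\tau_-]$. It gives the error $O(\varepsilon L)$ on $[\tau_+,K]$, where $|H|\asymp1$. These are the required bounds, and they hold for $j$ as well as for $h$ and $z$.

During the crossing $|h|\lesssim\varepsilon$, so

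$$|\varepsilon t-\tau_*|\le|e(t)|+|Y^\tau(h)-Y^\tau(0)|\lesssim\varepsilon L.$$

The solution is in $G_3$ before this step and in $G_\nu$ after it.

We have thus split $W\setminus\mathcal E$ into two sets $\mathcal C_1,\mathcal C_2$, according to the value of $\nu$. Part I holds with $U_\nu^\delta=U^\delta\cap\mathcal C_\nu$. ∎

## 5. Probability: proof of II

Since area in the $x$-plane is $dt\,dh$, phase volume projects to the measure $T\,dh\,dz$ on the set of closed orbits. Let

$$\Phi_\nu:(h(0),z(0))\mapsto(H_\nu(K),Z_\nu(K)),$$

and let $J_\nu$ be the $j$-component of the averaged solution at $\tau=K$. By §2.4, $J_\nu$ is a $C^1$ function of the initial data. Write $\hat J_\nu$ for its value at the base point, and put $\hat P_\nu=P_\nu(\hat z_*)$.

**Lemma 5.** *Near the base point, $\Phi_\nu$ is a $C^1$ diffeomorphism. Its Jacobian with respect to $T\,dh\,dz$ is $P_\nu(z_*)e^{J_\nu}$.*

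*Proof.* Take a test function $u(h,z)$ on the closed orbits of one region. The integral of $\operatorname{div}\bigl(u(E,z)F^0\bigr)$ over that region vanishes, that is,

$$\int\bigl(Au_h+[g^0]\cdot\nabla_zu+[\mu]u\bigr)\,dh\,dz=0.$$

Hence $\partial_hA+\operatorname{div}_z[g^0]=[\mu]$.

So the field $(A,T,[g^0])$ in $(h,\tau,z)$-space has divergence $[\mu]$. Its integral curves are the graphs of averaged solutions, and along this field $j$ changes at the rate $[\mu]$. By Liouville's theorem, the map along these curves between two transversal sections in one region multiplies flux by $e^{\Delta j}$, where $\Delta j$ is the change in $j$. The flux through $\{\tau=\text{const}\}$ is $T\,dh\,dz$. The flux through $\{h=\text{const}\}$ is $|A|\,d\tau\,dz$.

For small $s>0$, factor $\Phi_\nu$ as

$$\{\tau=0\}\to\{h=s\}\to\{h=-s\}\to\{\tau=K\}.$$

Each map is a local $C^1$ diffeomorphism, the middle one by §2.4. As $s\to0$, the product of the flux factors of the two outer maps tends to $e^{J_\nu}$. The middle map tends to the identity in $C^1$, in the coordinates $(\tau,z)$. Its flux factor therefore tends to the ratio of the limits of $|A|$, which is $\Theta_\nu(z_*)/\Theta_3(z_*)$. ∎

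Put $\beta=\delta+\varepsilon L/\delta$. We prove an upper bound for each outcome, first in $W^\delta$ and then in $U^\delta$.

**The annulus $W^\delta$.** The difference $F-F^0$ is $O(\varepsilon)$ and, in the original coordinates, has bounded second derivatives. Taylor's formula with increment $\sqrt\varepsilon$ shows that its first derivatives are $O(\sqrt\varepsilon)$. So on $W^\delta\cap\mathcal C_\nu$, the time-$K/\varepsilon$ map of (1) has Jacobian

$$\exp\Bigl(\varepsilon\int_0^{K/\varepsilon}\operatorname{div}F\,dt\Bigr)=e^{j(K/\varepsilon)+O(\sqrt\varepsilon)}=e^{\hat J_\nu}(1+O(\delta)).$$

Here we used $j(K/\varepsilon)=J_\nu+O(\varepsilon L)$ from §4.3, and $\sqrt\varepsilon<\delta$.

Let $\Gamma^\delta$ be the projection of $W^\delta$ to $(h,z)$-space. By part I, the same map sends $W^\delta\cap\mathcal C_\nu$ to points of $G_\nu$ whose $(h,z)$ lies within $O(\varepsilon L)$ of $\Phi_\nu(\Gamma^\delta)$. Since $\Phi_\nu$ is a diffeomorphism, these values of $(h,z)$ lie in $\Phi_\nu(\Gamma^{\delta'})$, with $\delta'=\delta+O(\varepsilon L)\le2\delta$.

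By Lemma 5 and the Lipschitz continuity of $P_\nu$, the Jacobian of $\Phi_\nu$ on $\Gamma^{\delta'}$ is $\hat P_\nu e^{\hat J_\nu}(1+O(\delta))$. Compare volumes and cancel $e^{\hat J_\nu}$. Since $\operatorname{mes}W^\delta=\text{const}\cdot\delta^{k+1}$, we get

$$\operatorname{mes}(W^\delta\cap\mathcal C_\nu)\le(\hat P_\nu+O(\delta))\operatorname{mes}W^{\delta'}=(\hat P_\nu+O(\beta))\operatorname{mes}W^\delta.\tag{18}$$

**The box $U^\delta$.** On $W$, the variables $(I,\varphi,z)$ are volume-preserving $C^2$ coordinates. With $\varphi$ as the independent variable, the right side of the equations for $(I,z)$ is $O(\varepsilon)$ in $C^1$. So, for $\alpha\le\alpha'\le\alpha+2\pi$, the map along true solutions from $\{\varphi=\alpha\}$ to $\{\varphi=\alpha'\}$ is injective and $O(\varepsilon)$-close to the identity in $C^1$.

By part I, a bounded time shift cannot take a point of $\mathcal C_1$ into $\mathcal C_2$, or conversely. Hence this map sends the $\alpha$-slice of $W^\delta\cap\mathcal C_\nu$ into the $\alpha'$-slice of $W^{\delta+O(\varepsilon)}\cap(\mathcal C_\nu\cup\mathcal E)$.

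Let $m_\nu(\alpha)$ be the $dI\,dz$-measure of the first slice. Integrating over $\alpha'$ and using (18) and Lemma 2, we find, for every $\alpha$,

$$2\pi\,m_\nu(\alpha)\le(\hat P_\nu+O(\beta))\operatorname{mes}W^\delta.$$

Now integrate over $|\alpha-\hat\varphi|<\delta$. Since $\operatorname{mes}U^\delta=(\delta/\pi)\operatorname{mes}W^\delta$,

$$\frac{\operatorname{mes}U^\delta_\nu}{\operatorname{mes}U^\delta}\le\hat P_\nu+O(\beta),\qquad\nu=1,2.$$

By Lemma 2, the two left sides add up to $1-O(\varepsilon^r)$. Also $\hat P_1+\hat P_2=1$. So the upper bound for each outcome gives the matching lower bound for the other. This proves part II and completes the proof of the theorem. ∎
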